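\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\usimp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NWF}{\operatorname{NWF}}
\newcommand{\diri}{\operatorname{Dir}}

\title{A short proof of time reversal for Wright--Fisher diffusions\\ with negative mutation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pal proved that a Wright--Fisher diffusion with negative mutation rates is the time reversal of a conditioned Wright--Fisher process whose dimension grows at random times. We give a short, self-contained proof. The law of each random time cancels the denominator in Bayes' formula, so that reversing time merely transposes a transition density. An integration by parts and the chain rule then give the generator. No result about Bessel-square processes of negative dimension is used. The same cancellation yields Pal's exit density from two Gamma integrals.
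\end{abstract}

\section{Introduction}

In Aldous's Markov chain on cladograms \cite{A00}, a random leaf is detached from a binary tree and grafted onto a random edge. Fix a branchpoint and follow the proportions of leaves in the three subtrees around it. For large trees these proportions move like a Wright--Fisher diffusion whose mutation rates have the wrong sign, until one subtree disappears. Pal \cite{Pal13} studied such diffusions in all dimensions, and they reappear in work on the scaling limit of the chain \cite{FPRW}.

Let $n\ge2$. Write $|x|=\sum_i x_i$ for $x\in[0,\infty)^n$, and let $\usimp_n=\{|x|=1\}$ be the unit simplex. For a parameter $a\in\rr^n$ put $a_0=\sum_i a_i$ and
\begin{equation}\label{W}
\W_a=\frac12\sum_{i,j=1}^n v_i\bigl(1\{i=j\}-v_j\bigr)\frac{\partial^2}{\partial v_i\,\partial v_j}
+\frac12\sum_{i=1}^n(a_i-a_0v_i)\frac{\partial}{\partial v_i}.
\end{equation}
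On $\usimp_n$, the function $\W_af$ depends only on the restriction of $f$ to $\usimp_n$. We say that a continuous process $V$ has generator $\W$ if $f(V(t))-\int_0^t\W f(V(s))\,ds$ is a local martingale for every smooth $f$.

For $a\ge0$, the operator $\W_a$ generates the Wright--Fisher (WF) diffusion with parameter $a$. For $\delta\ge0$, the process $\NWF(\delta)$ starts in the interior of $\usimp_n$, has generator $\W_{-\delta}$, and is stopped on the boundary. This determines its law, because the associated stochastic differential equation has smooth coefficients in the interior. Instead of stopping, one can let the process go on as the NWF process of the face it has reached, and so on down to a vertex. We call this the \emph{continued} process. It is characterized, one face after another, by two properties: a coordinate that reaches zero stays there, and the generator at $v$ is $\W_{\alpha(v)}$, where
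\begin{equation}\label{alpha}
\alpha_i(v)=-\delta_i\,1\{v_i>0\}.
\end{equation}

\medskip
\textit{Part} (1). The main theorem of \cite{Pal13}, Theorem~7 there, obtains $\NWF(\delta)$ by reversing a WF process with parameters $\delta_i+2$ whose coordinates are born at random times. We prove it as Theorem~\ref{main} below, for every starting point and for the whole continued process.

The only earlier proof we know is Pal's, and we keep its outline: pass from the simplex to Bessel-square (BESQ) processes, reverse time, and project back. His reversal step, Lemmas 1, 2 and 6 of \cite{Pal13}, draws on the absorption law of BESQ processes of negative dimension \cite{GY}, a classification of the boundary, a Girsanov transformation, the time symmetry of bridges, and the identification of a bridge to zero with a process conditioned on its absorption time \cite{PY}. We replace all of these by two observations. If $p$ is the BESQ transition density, then the random age of a coordinate with final value $z$ has density $c\,p_r(0,z)$, \emph{with $c$ independent of $z$}. And the adjoint of $2x\partial^2+(4+2\delta)\partial$ with respect to Lebesgue measure is $2x\partial^2-2\delta\partial$.

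Pal also uses two skew-product theorems, his Theorem~4 and Lemma~5. Here one chain rule serves for both. The statement already supplies the total mass and the proportions, so we only have to multiply them, and never have to prove that they are independent.

\medskip
\textit{Part} (2). The same description of the reversed process shortens the computation of the exit density, Theorem~9 of \cite{Pal13}, to a single substitution. We do not revisit the exit time estimates of that paper.

\medskip
The ideas behind these steps are classical, and what we offer is the shorter route. The link between WF and BESQ processes is due to Warren and Yor \cite{WY} for $n=2$; for general $n$ see \cite{Pal11}. Reversing a process by transposing its kernel with respect to the potential measure is Nagasawa's method \cite{Nag}. Bridges of random length appear in \cite{FPY}, and the law \eqref{age} is Getoor's last passage law \cite{Get}. The duality of the dimensions $4+2\delta$ and $-2\delta$ goes back to \cite{PY,GY}, and a two-allele counterpart is used in \cite{SV}. None of these results is assumed below.

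Section~\ref{sec:besq} lists the textbook facts we need and carries out the reversal in one dimension. Section~\ref{sec:time} proves the main theorem, and Section~\ref{sec:exit} derives the exit density.

\section{BESQ processes and their bridges}\label{sec:besq}

The BESQ process of dimension $2\gamma\ge0$ is the nonnegative solution of
\[
dY(t)=2\gamma\,dt+2\sqrt{Y(t)}\,dB(t).
\]
Besides It\^o calculus, we use the following standard facts; see \cite[Chapter XI, \S1 and \S3]{RY}.

\begin{itemize}
\item[(B1)] The equation has a pathwise unique strong solution. If $\gamma>1$, then $Y(t)>0$ for all $t>0$.

\item[(B2)] For $\gamma>1$ the transition density from $x\ge0$ to $y>0$ is
\begin{equation}\label{dens}
p_t(x,y)=p^\gamma_t(x,y)=\sum_{k=0}^\infty e^{-x/2t}\frac{(x/2t)^k}{k!}\cdot
\frac{y^{\gamma+k-1}e^{-y/2t}}{(2t)^{\gamma+k}\,\Gamma(\gamma+k)}.
\end{equation}
It is smooth and satisfies the backward equation $\partial_tp=(2x\partial_x^2+2\gamma\partial_x)p$.

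\item[(B3)] For $\gamma>1$ and $r,z>0$, the process started at $0$ and conditioned on $Y(r)=z$ is the \emph{bridge} of length $r$ from $0$ to $z$. It has continuous paths, and its finite-dimensional densities are given by Bayes' formula. On $[0,r']$ with $r'<r$ its law is absolutely continuous with respect to that of $Y$, so it is positive on $(0,r]$.
\end{itemize}

\begin{lemma}[Time reversal]\label{rev}
Let $\delta\ge0$, $\gamma=\delta+2$ and $z>0$. Let $R=z/(2G)$, where $G$ is a $\operatorname{Gamma}(\delta+1)$ variable. Given $R$, let $Y$ be a bridge of dimension $2\gamma$ and length $R$ from $0$ to $z$, and put $Z(t)=Y((R-t)^+)$.
\begin{itemize}
\item[\textup{(i)}] For $0=t_0<t_1<\dots<t_m$, the law of $(Z(t_1),\dots,Z(t_m))$, restricted to the event $\{R>t_m\}=\{Z(t_m)>0\}$, has density
\[
\prod_{k=1}^m p_{t_k-t_{k-1}}(x_k,x_{k-1}),\qquad x_0=z.
\]
\item[\textup{(ii)}] In the filtration of $Z$, the process $M(t)=Z(t)+2\delta(t\wedge R)$ is a continuous local martingale with $\langle M\rangle_t=4\int_0^tZ(s)\,ds$.
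\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $c=2(\delta+1)$. A change of variable and \eqref{dens} give
\begin{equation}\label{age}
P(R\in dr)=\frac{(z/2r)^{\gamma-1}e^{-z/2r}}{r\,\Gamma(\gamma-1)}\,dr=c\,p_r(0,z)\,dr.
\end{equation}
As $z$ is arbitrary, $\int_0^\infty c\,p_r(0,x)\,dr=1$ for every $x>0$. Given $R=r>t_m$, Bayes' formula gives our vector the density
\[
\frac{p_{r-t_m}(0,x_m)}{p_r(0,z)}\prod_{k=1}^m p_{t_k-t_{k-1}}(x_k,x_{k-1}).
\]
Multiply by \eqref{age} and integrate over $r>t_m$. The denominator cancels, and $c\,p_{r-t_m}(0,x_m)$ integrates to one.

(ii) By (i), and because $Z$ stays at zero once there, $Z$ is a Markov process. On functions $f$ vanishing at zero its semigroup is $Q_tf(y)=\int_0^\infty f(x)p_t(x,y)\,dx$ for $y>0$, with $Q_tf(0)=0$. Take $f\in C_c^\infty(0,\infty)$. The backward equation and an integration by parts give
\begin{equation}\label{adj}
\partial_tQ_tf=Q_tg,\qquad g=(2xf)''-2\gamma f'=2xf''-2\delta f'.
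\end{equation}
Also $Q_tf(y)\to f(y)$ as $t\downarrow0$, since the process constructed with $z=y$ is continuous and starts at $y$. Hence $Q_tf=f+\int_0^tQ_sg\,ds$, and $f(Z(t))-\int_0^tg(Z(s))\,ds$ is a martingale.

Choosing $f$ equal to $x$, and then to $x^2$, on $[1/k,k]$ proves (ii) up to the exit time $T_k$ of that interval. Now $T_k\uparrow R$, and both $M$ and $\int_0^\cdot Z$ are continuous and constant after $R$. Stopping when either becomes large, we conclude by bounded convergence.
\end{proof}

\section{Changing time and reversing the simplex process}\label{sec:time}

For $a\in\rr^n$ let $\Lg_a=\sum_i(2x_i\partial_i^2+2a_i\partial_i)$. One identity takes us from the simplex to the orthant and back.

\begin{lemma}\label{polar}
Let $a\in\rr^n$, $s>0$ and $v\in\usimp_n$. If $\phi$ is smooth near $sv$, then
\begin{equation}\label{eq:polar}
(\Lg_a\phi)(sv)=\Bigl(2s\,\partial_s^2+2a_0\,\partial_s+\frac4s\,\W_a\Bigr)\bigl[\phi(sv)\bigr].
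\end{equation}
\end{lemma}

\begin{proof}
Expand the right side by the chain rule. The coefficient of $\partial_i\partial_j\phi$ is
\[
2sv_iv_j+2sv_i\bigl(1\{i=j\}-v_j\bigr)=2sv_i\,1\{i=j\},
\]
and that of $\partial_i\phi$ is $2a_0v_i+2(a_i-a_0v_i)=2a_i$.
\end{proof}

We now recall the construction of \cite{Pal13}. Fix $z$ in the interior of $\usimp_n$ and $\delta_1,\dots,\delta_n\ge0$, and put $\gamma_i=\delta_i+2$.

\begin{itemize}
\item[(a)] \textit{Birth times.} Let $R_i=z_i/(2G_i)$, where the $G_i$ are independent $\operatorname{Gamma}(\delta_i+1)$ variables. Order them as $R_{\pi_1}>\dots>R_{\pi_n}$ and put $R^*=R_{\pi_2}$. Coordinate $i$ is born at time $b_i=R^*-R_i$. Write $a_i(t)=\gamma_i1\{t\ge b_i\}$.

\item[(b)] \textit{Total mass.} Given $R=(R_1,\dots,R_n)$, let $S$ be a continuous process on $[0,R^*]$ which, between births, is a BESQ process of dimension $2a_0(t)$. Its initial value is distributed as a BESQ process of dimension $2\gamma_{\pi_1}$, started at zero, at time $R_{\pi_1}-R^*$. By (B1), $S>0$. Put $C_t=\int_0^t ds/S(s)$.

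\item[(c)] \textit{Proportions.} Given $R$ and $S$, let $\nu$ be a continuous process on $[0,4C_{R^*}]$ started at the vertex $e_{\pi_1}$. Coordinate $\pi_1$ is present from the start, and every other coordinate $i$ is zero until it joins at time $4C_{b_i}$. Between these times, the coordinates present evolve as a WF diffusion with parameters $\gamma_i$.

\item[(d)] \textit{Conditioning.} Put $X(t)=S(t)\nu(4C_t)$. Given $R$, condition on $X(R^*)=z$. Then average over $R$, with its law from (a).
\end{itemize}

The path $X$ determines $S=|X|$, and hence $C$ and $\nu$. The next lemma shows that step (d) amounts to replacing $n$ independent BESQ processes by their bridges.

\begin{lemma}\label{forward}
Given $R$, and before the conditioning, $X$ has the law of $\bigl(Y_i((t-b_i)^+)\bigr)_{i\le n}$, $0\le t\le R^*$, where the $Y_i$ are independent BESQ processes of dimensions $2\gamma_i$ started at zero.
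\end{lemma}

\begin{proof}
Fix $R$ and let $V(t)=\nu(4C_t)$. Given $S$ the clock is deterministic, so $V$ has generator $(4/S(t))\W_{a(t)}$. Here the terms of \eqref{W} that involve an unborn index $i$ vanish, since $v_i=a_i=0$.

Let $(\F_t)$ be the filtration of $(S,V)$. Let $N$ and $K$ be the martingale parts of $S$ and $V$, stopped when $S$ leaves a compact subinterval of $(0,\infty)$. The law of $V$ on $[0,t]$ given $S$ involves only $S$ on $[0,t]$, so $N$ is an $(\F_t)$-martingale. The process $K$ is adapted, and is a martingale even if all of $S$ is revealed at time zero. Thus $E[N_tK_t\mid\F_s]=E[N_t\mid\F_s]K_s=N_sK_s$, and $S$ and $V$ have no covariation.

The generator of $(S,V)$ is therefore the operator on the right of \eqref{eq:polar}, with $a=a(t)$. So $X=SV$ has generator $\Lg_{a(t)}$. Equivalently, it is a weak solution of
\[
dX_i=2a_i(t)\,dt+2\sqrt{X_i}\,dB_i,\qquad X(0)=S(0)e_{\pi_1},
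\]
with independent Brownian motions $B_i$. The process in the statement solves the same system with the same initial law. Uniqueness (B1), applied between births, finishes the proof.
\end{proof}

\begin{theorem}[Pal]\label{main}
Under \textup{(a)--(d)}, the reversed process
\[
\mu(u)=\nu\bigl((4C_{R^*}-u)^+\bigr),\qquad u\ge0,
\]
stopped when one of its coordinates first vanishes, is $\NWF(\delta)$ started at $z$. Without the stopping, it is the continued process.
\end{theorem}

\begin{proof}
By Lemma~\ref{forward}, after step (d) we have
\[
X_i(R^*-t)=Z_i(t):=Y_i\bigl((R_i-t)^+\bigr),\qquad 0\le t\le R^*,
\]
where the pairs $(R_i,Y_i)$ are independent and each is as in Lemma~\ref{rev}. In the filtration of $Z$, the local martingales of Lemma~\ref{rev}(ii) are orthogonal by independence. So It\^o's formula shows that $Z$ has generator $\Lg_{\alpha(x)}$ at $x$, with $\alpha$ as in \eqref{alpha}.

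The time $R^*$ is a stopping time for $Z$, being the first time at which only one coordinate is positive. Up to that time $|Z(t)|=S(R^*-t)>0$. The adapted, continuous and strictly increasing clock
\[
U(t)=\int_0^t\frac{4\,ds}{|Z(s)|}=4C_{R^*}-4C_{R^*-t},\qquad 0\le t\le R^*,
\]
satisfies $Z(t)/|Z(t)|=\nu(4C_{R^*-t})=\mu(U(t))$.

Given a smooth $f$, apply \eqref{eq:polar} to $\phi(x)=f(x/|x|)$. The derivatives in $s$ vanish. Writing $Hf(v)=\W_{\alpha(v)}f(v)$, we find that
\[
f\bigl(\mu(U(t))\bigr)-\int_0^t Hf\bigl(\mu(U(s))\bigr)\,dU(s),\qquad 0\le t\le R^*,
\]
is a local martingale. Changing time by the inverse of $U$ shows that $\mu$ has generator $H$ up to time $U(R^*)$. Afterwards $\mu$ rests at a vertex, where $Hf=0$. Finally, $\mu(0)=z$, and a coordinate that reaches zero stays there. These properties characterize the continued process.
\end{proof}

\begin{rmk}
In \cite{Pal13} the inverse of $U$ is called $\widehat A$, so that $\mu(u)=\nu(4C_{R^*-\widehat A_u})$. The display in Theorem~7 there prints the two time changes in the opposite order, but its proof, through Theorem~4 there, produces the process above. As in that proof, the conditioning is done with $R$ fixed, and the ordering $\pi$ is averaged out together with the $G_i$. For $z$ on the boundary, the stopped process is trivial.
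\end{rmk}

\section{The exit density}\label{sec:exit}

Let $F_i=\{x\in\usimp_n:x_i=0\}$. We write
\[
\diri_m(x;\beta)=\Gamma(\beta_0)\prod_{j}\frac{x_j^{\beta_j-1}}{\Gamma(\beta_j)}
\]
for the Dirichlet density in $m$ coordinates. The reference measure $dx$ is Lebesgue measure in $m-1$ of them, or a unit mass if $m=1$.

\begin{theorem}[Pal]\label{exit}
The process $\NWF(\delta)$ started at $z$ reaches the boundary almost surely. It does so on $F_i$ with probability $P(G_i/z_i>G_j/z_j\text{ for all }j\ne i)$. On $F_i$ the exit point has density
\[
(\delta_i+1)\sum_{N=0}^\infty\frac{\Gamma(N+n+\delta_0)}{\Gamma(N+2n+\delta_0)}
\sum_{|k|=N,\ k_i=0}\diri_n(z;k+\delta+\mathbf 2)\,\diri_{n-1}(x;k+\mathbf 1).
\]
Here $k$ ranges over vectors of nonnegative integers, and $\diri_{n-1}$ uses the coordinates $j\neq i$.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{main}, the exit occurs at the finite time $U(R_i)$ and at the point $Z(R_i)/|Z(R_i)|$, where $R_i$ is the smallest of $R_1,\dots,R_n$. This gives the first two claims.

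By \eqref{age}, Lemma~\ref{rev}(i) and independence, the law of $(R_i,Z(R_i))$ on the event that $R_i$ is smallest is
\[
2(\delta_i+1)\prod_{j=1}^n p_r^{\gamma_j}(y_j,z_j)\,dr\,dy,\qquad y_i=0.
\]
Substitute $w=1/(2r)$ and $y=\rho x/w$, with $\rho>0$ and $x\in F_i$. Then $2\,dr\,dy=w^{-n-1}\rho^{n-2}\,dw\,d\rho\,dx$. Using \eqref{dens} and $|z|=1$, and writing $N=|k|$, the law becomes
\[
(\delta_i+1)\sum_{k:\,k_i=0}
\Bigl(\rho^{N+n-2}e^{-\rho}\prod_{j\ne i}\frac{x_j^{k_j}}{k_j!}\Bigr)
\Bigl(w^{N+n+\delta_0-1}e^{-w}\prod_{j=1}^n\frac{z_j^{\gamma_j+k_j-1}}{\Gamma(\gamma_j+k_j)}\Bigr)\,dw\,d\rho\,dx.
\]
All terms are nonnegative, so we may integrate term by term. The integral of the first bracket over $\rho$ is $\diri_{n-1}(x;k+\mathbf 1)$. The integral of the second over $w$ is
\[
\frac{\Gamma(N+n+\delta_0)}{\Gamma(N+2n+\delta_0)}\,\diri_n(z;k+\delta+\mathbf 2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

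\bibitem{A00} D. Aldous (2000). Mixing time for a Markov chain on cladograms. \textit{Combin. Probab. Comput.} \textbf{9} 191--204.

\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor (1993). Markovian bridges: construction, Palm interpretation, and splicing. In \textit{Seminar on Stochastic Processes, 1992}. Progr. Probab. \textbf{33} 101--134. Birkh\"auser, Boston.

\bibitem{FPRW} N. Forman, S. Pal, D. Rizzolo and M. Winkel (2018). Interval partition evolutions with emigration related to the Aldous diffusion. arXiv:1804.01205.

\bibitem{Get} R. K. Getoor (1979). The Brownian escape process. \textit{Ann. Probab.} \textbf{7} 864--867.

\bibitem{GY} A. G\"oing-Jaeschke and M. Yor (2003). A survey and some generalizations of Bessel processes. \textit{Bernoulli} \textbf{9} 313--349.

\bibitem{Nag} M. Nagasawa (1964). Time reversions of Markov processes. \textit{Nagoya Math. J.} \textbf{24} 177--204.

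\bibitem{Pal11} S. Pal (2011). Analysis of market weights under volatility-stabilized market models. \textit{Ann. Appl. Probab.} \textbf{21} 1180--1213.

\bibitem{Pal13} S. Pal (2013). Wright--Fisher diffusion with negative mutation rates. \textit{Ann. Probab.} \textbf{41} 503--526. arXiv:1002.0159.

\bibitem{PY} J. Pitman and M. Yor (1982). A decomposition of Bessel bridges. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{59} 425--457.

\bibitem{RY} D. Revuz and M. Yor (1999). \textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{SV} J. Sant and I. Valenti\'c (2026). From invasion to replacement: excursions of the Moran model. arXiv:2611.31663.

\bibitem{WY} J. Warren and M. Yor (1998). The Brownian burglar: conditioning Brownian motion by its local time process. In \textit{S\'eminaire de Probabilit\'es XXXII}. Lecture Notes in Math. \textbf{1686} 328--342. Springer, Berlin.

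\end{thebibliography}

\end{document}
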